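\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\df}{\mathsf{def}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{An optimal defect term for Aharoni's rainbow cycle conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aharoni conjectured that $n$ color classes of size $r$ on $n$ vertices force a rainbow cycle of length at most $\lceil n/r\rceil$. Hompe and Huynh proved this up to an additive term depending on $r$. Their theorem allows classes of any size $2\le d\le r$, each contributing $(1+r-d)/r$ to the bound.

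We replace this contribution by a weight $w_r(d)\le\min\{2/d,(1+r-d)/r\}$, no value of which can be lowered. If the color classes have total weight $W$, then there is a rainbow cycle of length at most $\max\{W+\alpha,\alpha\log^2r\}$, where $\alpha$ is an absolute constant. We also show that the theorem of Hompe and Huynh holds with an additive constant independent of $r$.
\end{abstract}
\maketitle

\section{Introduction}
We call a digraph \emph{simple} if it has no loops and no repeated arcs. In 1978, Caccetta and H\"aggkvist predicted how the minimum out-degree of such a digraph limits its girth.

\begin{conjecture}[\cite{CH}]\label{conj:CH}
Every simple $n$-vertex digraph with minimum out-degree at least $r$ has a directed cycle of length at most $\lceil n/r\rceil$.
\end{conjecture}

Chv\'atal and Szemer\'edi~\cite{CS} proved this up to an additive constant, which Shen~\cite{Shen02} lowered to $73$.

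An edge-colored graph is \emph{simple} if each color class is a simple graph, and a subgraph is \emph{rainbow} if its edges have distinct colors. If we color the arcs of a digraph by their tails and forget their directions, then the rainbow cycles are exactly the directed cycles. So the following conjecture of Aharoni implies Conjecture~\ref{conj:CH}.

\begin{conjecture}[\cite{ADH}]\label{conj:A}
Every simple $n$-vertex edge-colored graph with $n$ color classes of size at least $r$ has a rainbow cycle of length at most $\lceil n/r\rceil$.
\end{conjecture}

DeVos et al.~\cite{DeVos} settled the case $r=2$, and Hompe and Spirkl~\cite{HS} proved the conjecture up to a constant factor. Hompe and Huynh obtained an additive error, in a form that allows small classes, as in an earlier theorem of Shen~\cite{Shen00} on digraphs. Write $\df_r(G):=\sum_c(r-|c|)$, where $c$ ranges over the color classes of $G$.

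\begin{theorem}[\cite{HH}]\label{thm:HH}
For each $r\ge2$ there is $\alpha_r\in O(r^5\log^2r)$ such that every simple $n$-vertex edge-colored graph $G$ with $n$ color classes, of sizes between $2$ and $r$, has a rainbow cycle of length at most $(n+\df_r(G))/r+\alpha_r$.
\end{theorem}

Recently, Hao, Lei, Liu and Xu removed the dependence on $r$ when there is no defect.

\begin{theorem}[\cite{HLLX}]\label{thm:HLLX}
Every simple $n$-vertex edge-colored graph with $n$ color classes of size at least $r$ has a rainbow cycle of length at most $n/r+5000$.
\end{theorem}

Our subject is the defect term. Theorem~\ref{thm:HH} charges $(1+r-d)/r$ for a class of size $d$. One might hope to charge $1/d$, but Hompe showed that this fails even for digraphs (see~\cite{ABCGZ}). We use instead the weights defined by
\[
w_r(d):=\frac1r\quad(r\le d<2r),\qquad w_r(d):=w_r(2d)+w_r(2d+1)\quad(1\le d<r),
\]
and we set $W_r(G):=\sum_cw_r(|c|)$. By Lemma~\ref{lem:w} below, for $1\le d\le r$ we have
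\begin{equation}\label{eq:w}
\sum_{i=d}^{2d-1}w_r(i)=1\qquad\text{and}\qquad w_r(d)\le\min\Big\{\frac2d,\frac{1+r-d}{r}\Big\}.
\end{equation}
In particular, $W_r(G)\le(n+\df_r(G))/r$. Here is our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha$ with the following property. Let $r\ge2$, and let $G$ be a simple $n$-vertex edge-colored graph with $n$ color classes, of sizes between $2$ and $r$. Then $G$ has a rainbow cycle of length at most
\[
\max\{W_r(G)+\alpha,\ \alpha\log^2r\}.
\]
If all but at most $\sqrt n$ classes have size at least $n^{0.9}$, then $G$ has a rainbow cycle of length at most $W_r(G)+\alpha$.
\end{theorem}

For example, $w_r(d)=2/r$ whenever $r/2\le d<r$. So if every class has at least $r/2$ edges, then the number of missing \emph{edges} in Theorem~\ref{thm:HH} is replaced by the number of incomplete \emph{classes}. This can reduce the main term by a factor of about $r/4$.

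For digraphs we never need the term $\alpha\log^2r$, and we can allow out-degree $1$.

\begin{theorem}\label{thm:di}
There is an absolute constant $\alpha_0$ such that every simple digraph with all out-degrees between $1$ and $r$ has a directed cycle of length at most $\sum_vw_r(\deg^+(v))+\alpha_0$.
\end{theorem}

Hompe's construction shows that none of the weights can be lowered, even if the additive term may depend on $r$.

\begin{proposition}\label{prop:opt}
Fix $r\ge2$, and let $f\colon\{2,\dots,r\}\to\mathbb R$. Suppose that there is a constant $b$ such that every $G$ as in Theorem~\ref{thm:main} has a rainbow cycle of length at most $\sum_cf(|c|)+b$. If $f\ne w_r$, then $f(d)>w_r(d)$ for the largest $d$ at which they differ.
\end{proposition}

\begin{proof}
Replace each vertex of a directed cycle of length $g\ge3$ by a transitive tournament on $d$ vertices. Delete arcs inside the tournaments to reduce the out-degrees exceeding $r$ to $r$, and color the arcs by their tails. Every rainbow cycle has length at least $g$, and each tournament supplies classes of sizes $\min\{i,r\}$ for $d\le i<2d$. Letting $g\to\infty$ gives
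\[
\sum_{i=d}^{2d-1}f(\min\{i,r\})\ge1=\sum_{i=d}^{2d-1}w_r(\min\{i,r\}).
\]
Since $f$ and $w_r$ agree above $d$, it follows that $f(d)\ge w_r(d)$.
\end{proof}

Theorem~\ref{thm:main} also extends Theorem~\ref{thm:HLLX}, with a larger constant, to arbitrary defect.

\begin{corollary}\label{cor:abs}
Theorem~\ref{thm:HH} holds with $\alpha_r$ replaced by an absolute constant.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume that $r$ is large. Let $x:=(n+\df_r(G))/r$, and recall that $x\ge W_r(G)$. The same theorem lets us assume that $x<\alpha\log^2r$. Then $n^{0.9}\le(rx)^{0.9}\le r/2$, and at most $2x$ classes have size less than $r/2$. If $n\ge\log^5r$, then $2x\le\sqrt n$, and the second part of Theorem~\ref{thm:main} applies. Otherwise, as every class has fewer than $n^2$ edges, $x\ge n-n^3/r\ge n-1$. Choosing one edge of each color gives a rainbow cycle of length at most $n\le x+1$.
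\end{proof}

Our constants are large and have not been optimized. We expect the bound $W_r(G)+\alpha$ to hold for every $G$ in Theorem~\ref{thm:main}. We have not proved it when $W_r(G)<\alpha\log^2r$ and more than $\sqrt n$ classes have size less than $n^{0.9}$. The exact bound $\lceil W_r(G)\rceil$ would imply Conjectures~\ref{conj:CH} and~\ref{conj:A}.

\subsection*{Paper Outline}
Section~\ref{sec:pre} collects known results and properties of the weights. In Section~\ref{sec:setup} we fix notation and prove the key lemma, which says that balls in an acyclic digraph gain weight at unit rate, for a suitable notion of distance. Following~\cite{HH}, we then distinguish cases by the number of non-star vertices. Section~\ref{sec:none} treats the case in which there are none, and proves Theorem~\ref{thm:di}. Sections~\ref{sec:many} and~\ref{sec:few} treat many and few non-star vertices. They combine the key lemma with the random roots and vertex deletions used in~\cite{HLLX}. Section~\ref{sec:large} adapts another argument from~\cite{HLLX} to prove the last sentence of Theorem~\ref{thm:main}.

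\section{Preliminaries}\label{sec:pre}
Throughout, $\log$ has base $2$, and $x^+:=\max\{x,0\}$. The \emph{excess} of a graph is its number of edges minus its number of vertices. We need a bound of Bollob\'as and Szemer\'edi.

\begin{theorem}[\cite{BS}]\label{thm:BS}
If $n\ge4$ and $k\ge2$, then an $n$-vertex graph of excess at least $k$ has a cycle of length at most $\frac{2(n+k)}{3k}(\log k+\log\log k+4)$.
\end{theorem}

A \emph{sink} is a vertex of out-degree zero. Aharoni, Berger, Chudnovsky, Guo and Zerbib proved the following.

\begin{theorem}[\cite{ABCGZ}]\label{thm:AB}
A simple digraph with no sink has a directed cycle of length at most $2\sum_v1/\deg^+(v)$.
\end{theorem}

\begin{corollary}\label{cor:AB}
Suppose that the vertices of a nonempty digraph have positive weights, and that every out-neighborhood has more than a $1/k$ fraction of the total weight. Then there is a loop or a directed cycle of length at most $2k$.
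\end{corollary}

\begin{proof}
Assume that there is no loop. By approximating and scaling, we may take the weights to be integers. Replace each vertex by an independent set whose size is its weight. Theorem~\ref{thm:AB} gives a directed cycle of length at most $2k$, which projects to a closed directed walk.
\end{proof}

It will be useful to let the parameter $r$ vary continuously. For real $R,x>0$, let $\Lambda_R:=\{2^iR:i\in\mathbb Z\}$, and define
\[
\omega_R(x):=\sum_{y\in\Lambda_R,\ y>x}\frac1y,\qquad w_R(d):=\int_d^{d+1}\omega_R(x)\,dx\quad(d=1,2,\dots).
\]
Equivalently, $\omega_R(x)=1/y$ for the largest $y\in\Lambda_R$ with $y\le x$. Since $\omega_R(x)=2\omega_R(2x)$, this extends our earlier definition of $w_r$.

\begin{lemma}\label{lem:w}
The function $w_R$ is non-increasing, and the following hold.
\begin{enumerate}
\item[(a)] $\sum_{i=d}^{2d-1}w_R(i)=1$, and $1/d\le w_R(d)\le\min\{1,2/d\}$.
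\item[(b)] $w_R(d-1)\le2w_R(d)$ for $d\ge2$.
\item[(c)] If $0<\lambda\le1$ and $d'\ge\lambda d$, then $w_{\lambda R}(d')\le w_R(d)/\lambda$.
\item[(d)] $w_r(d)\le(1+r-d)/r$ for integers $1\le d\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\omega_R$ is non-increasing, and $\omega_R(x)<2/x$. If $y\in\Lambda_R$ and $y\le d<2y$, then $\int_d^{2d}\omega_R=(2y-d)/y+(2d-2y)/(2y)=1$. These facts give (a). For (b), note that $\omega_R(x-1)\le\omega_R(x/2)=2\omega_R(x)$ when $x\ge2$. For (c), if $0\le u\le1$, then $\omega_{\lambda R}(d'+u)\le\omega_{\lambda R}(\lambda(d+u))=\omega_R(d+u)/\lambda$. For (d), every term of the sum in (a) is at least $1/r$.
\end{proof}

\section{The Set-up}\label{sec:setup}
Let $G$ satisfy the hypotheses of Theorem~\ref{thm:main}. We may assume that $G$ has no parallel edges, since these would form a rainbow cycle of length $2$. A vertex is a \emph{star vertex} if some color class is a star centered at it. Let $N$ be the set of non-star vertices. Choose one such class at each star vertex, and direct its edges away from the center. This gives a digraph $D(G)$ whose set of sinks is $N$ and whose directed cycles are rainbow. The $|N|$ classes that were not chosen are \emph{spare}.

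For the rest of this section, fix $R>0$, and let $D$ be any simple digraph with no directed cycle of length less than $g$. Put
\[
d(v):=\max\{1,\deg^+(v)\},\qquad p(v):=w_R(d(v)),\qquad p(U):=\sum_{v\in U}p(v).
\]
We call $p(U)$ the \emph{weight} of $U$. Note that $1/d(v)\le p(v)\le1$.

Let $\theta(U)$ be the largest $\theta$ for which there is a nonempty $U'\subseteq U$ such that every $v\in U'$ has at least $\theta d(v)$ out-neighbors in $U'$. By choosing vertices from last to first, we can order $U$ so that each $v\in U$ has at most $\theta(U)d(v)$ earlier out-neighbors. Fix such an order. Let $D_U$ be the spanning subdigraph of $D$ consisting of the arcs whose tail is in $U$ and whose head is either later in $U$ or outside $U$. Then $D_U$ is acyclic.

\begin{lemma}\label{lem:theta}
For every nonempty $U\subseteq V(D)$, we have $\theta(U)\le2p(U)/g$.
\end{lemma}

\begin{proof}
Suppose that $\theta:=\theta(U)>0$ is attained by $U'$. Theorem~\ref{thm:AB}, applied to $D[U']$, gives $g\le2\sum_{v\in U'}1/(\theta d(v))\le2p(U)/\theta$.
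\end{proof}

Ordinary balls can have very small weight when the out-degrees increase rapidly. We compensate for this by using the modified distance
\[
\ell(x,y):=\Big(\dist(x,y)+\log_4\frac{d(x)}{d(y)}\Big)^+,
\]
which is infinite if $y$ cannot be reached from $x$. It satisfies the triangle inequality. The logarithms cancel around a closed walk, so if $x_1,\dots,x_k$ are not all equal, then
\begin{equation}\label{eq:closed}
\ell(x_1,x_2)+\dots+\ell(x_{k-1},x_k)+\ell(x_k,x_1)\ge g.
\end{equation}
We also count the vertices outside a ball fractionally, by means of $\kappa(u):=\min\{1,4^{-u}\}$. The next lemma is the reason for our choice of weights.

\begin{lemma}\label{lem:key}
Let $H$ be an acyclic subdigraph of $D$, let $z\in V(H)$, and let $Y$ be the set of vertices reachable from $z$ in $H$. Let $t\ge0$ and $0<\lambda\le1$. Suppose that $\deg_H^+(v)\ge\lambda d(v)$ for every $v\in Y$ with $\ell(z,v)\le t$. Then
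\[
\sum_{v\in Y}p(v)\,\kappa(\ell(z,v)-t)\ge\lambda(t-2).
\]
\end{lemma}

\begin{proof}
Let $L_k$ be the set of vertices at distance $k$ from $z$ in $H$. Order $Y$ so that each vertex comes after all its out-neighbors in $H$. Form \emph{list $k$} by placing the vertices of $L_0\cup\dots\cup L_k$, in this order, on the intervals $[0,1],[1,2],\dots$. Let $f_k(y)$ be the length of the part of $[0,y]$ occupied by $L_k$ in list $k$. Then $f_k$ is bounded, non-decreasing and $1$-Lipschitz.

Deleting $L_{k+1}$ from list $k+1$ gives list $k$. Hence the part of $[0,y]$ occupied by $L_k$ in list $k+1$ has length
\begin{equation}\label{eq:N}
n_k(y):=f_k\big(y-f_{k+1}(y)\big)\ge f_k(y/2)-\big(f_{k+1}(y)-y/2\big)^+.
\end{equation}
Say that $v\in L_k$ occupies $[\pi(v),\pi(v)+1]$ in list $k+1$. Its out-neighbors in $H$ all precede it in that list, so $\pi(v)\ge\deg_H^+(v)$.

From now on $y$ ranges over $\Lambda_{\lambda R}$. Put $s_k:=2\lambda d(z)4^{k-t}$, and consider
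\[
Q:=\sum_{k\ge1}\sum_{v\in L_k}\int_{\pi(v)}^{\pi(v)+1}\omega_{\lambda R}(\max\{x,s_k\})\,dx=\sum_{k\ge1}\sum_{y>s_k}\frac{n_k(y)}y.
\]
The integral belonging to $v$ is at most $p(v)\kappa(\ell(z,v)-t)/\lambda$. Indeed, if $\ell(z,v)\le t$, this follows from $\pi(v)\ge\lambda d(v)$ and Lemma~\ref{lem:w}(c). If $\ell(z,v)>t$, then $k\ge\dist(z,v)$ gives $s_k\ge2\lambda d(v)4^{\ell(z,v)-t}$, and the integral is at most $2/s_k$. So it suffices to prove that $Q\ge t-2$.

By~\eqref{eq:N}, we have $Q\ge\sum_{k\ge1}(a_k-b_{k+1})$, where
\[
a_k:=\sum_{y>s_k/2}\frac{f_k(y)}{2y},\qquad b_{k+1}:=\sum_{y>s_k}\Big(\frac{f_{k+1}(y)}y-\frac12\Big)^+.
\]
We claim that $a_{k+1}\ge b_{k+1}$. Put $\gamma(y):=f_{k+1}(y)/y\in[0,1]$, and let $y_0$ be the least $y>s_k$. Since $s_{k+1}/2=2s_k$,
\[
a_{k+1}-b_{k+1}=\frac12\sum_{y>y_0}\min\{\gamma(y),1-\gamma(y)\}-\Big(\gamma(y_0)-\frac12\Big)^+.
\]
We may assume that $\gamma(y_0)>1/2$. Let $y_1$ be the largest $y$ with $\gamma(y)>1/2$. As $\gamma(2y)\ge\gamma(y)/2$, the summands with $y>y_1$ add up to at least $\gamma(y_1)$. If $y_1=y_0$, the claim follows from $\gamma(y_0)/2\ge\gamma(y_0)-1/2$. If $y_1>y_0$, then the summand $1-\gamma(y_1)$ is also present. The sum is then at least $1$, and again the claim follows.

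Therefore $Q\ge a_1$. Since $z$ is last in list $1$, we have $f_1(y)=y$ for $y\le\lambda d(z)$. At least $2t-3$ values of $y$ satisfy $s_1/2<y\le\lambda d(z)$, and each contributes $1/2$ to $a_1$. Thus $Q\ge t-3/2$.
\end{proof}

\section{No Non-Stars}\label{sec:none}
If $N=\emptyset$, then $D(G)$ has no sink and accounts for every color class. This case of Theorem~\ref{thm:main}, as well as Theorem~\ref{thm:di}, is contained in the following result.

\begin{theorem}\label{thm:real}
There is an absolute constant $\alpha_0$ such that, for every real $R>0$, every simple digraph $D$ with no sink has a directed cycle of length at most $\sum_vw_R(\deg^+(v))+\alpha_0$.
\end{theorem}

Throughout this section, $g$ is the length of a shortest directed cycle of $D$, and $W:=p(V(D))$. Put $\varepsilon:=10^{-6}$. We may assume that $W\le g$ and that $g$ exceeds a sufficiently large absolute constant. Define
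\[
P(z,t):=\sum_{v}p(v)\,\kappa(\ell(z,v)-t).
\]
We first show that balls of radius up to $\varepsilon g$ grow almost as if $D$ were acyclic.

\begin{lemma}\label{lem:local}
For every vertex $z$ and every $t\le\varepsilon g$, we have $P(z,t)\ge t-3$.
\end{lemma}

\begin{proof}
We may assume that $t\ge0$ and $P(z,t)\le t$. Write $h(v):=\ell(z,v)$ and $B:=\{v:h(v)\le t\}$, so that $p(B)\le t$. Put
\[
\theta:=\theta(B),\qquad E:=\theta t+2,\qquad K:=10E,\qquad\sigma:=g/150.
\]
Lemma~\ref{lem:theta} gives $\theta\le2\varepsilon$. Hence $20\le K\le\sigma/2$. Also $t\le\sigma/100$.

For $x\in B$, let $Y(x)$ be the set of vertices reachable from $x$ in $D_B$. It contains no vertex of $B$ earlier than $x$. By Lemma~\ref{lem:key} with $\lambda=1-\theta$,
\begin{equation}\label{eq:grow}
\sum_{v\in Y(x)}p(v)\,\kappa(\ell(x,v)-u)\ge u-E\qquad\text{for all }u\le t-h(x),
\end{equation}
the case $u<0$ being trivial. In particular, $P(z,u)\ge u-E$ for $u\le t$. It remains to prove that $E\le3$.

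For $A\subseteq B$, let $A^*$ be the set of $v\in B$ such that $\ell(v,a)\le\sigma/2$ for some $a\in A$. Let $A_j:=\{v:h(v)\le j-2K\}$. The next claim will show that little weight outside $A_j$ can return to $A_j$ quickly.

\begin{claim}\label{claim}
If $2K\le j\le t$ and $P(z,j)\le j+4K$, then
\[
P(z,j-3K)-1\le p(A_j)\le p(A_j^*)\le j+E+1.
\]
\end{claim}

\begin{proof}
Write $A:=A_j$. We have $P(z,j)-P(z,j-2K-1)\le6K+1+E\le7K$. For $v\notin A$, lowering the radius from $j$ to $j-2K-1$ removes at least three quarters of the contribution of $v$. Therefore
\begin{equation}\label{eq:window}
\sum_{v\notin A}p(v)\,\kappa(h(v)-j)<10K.
\end{equation}
It follows that $P(z,j-3K)\le p(A)+10K\cdot4^{-K}\le p(A)+1$, which is the first inequality. The second holds because $A\subseteq A^*$.

Let $\Omega:=\{v:j-2K<h(v)\le j\}$. By~\eqref{eq:window}, $p(\Omega)<10K$. We next show that
\begin{equation}\label{eq:drain}
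p(\{v\in\Omega:\ell(a,v)\le2\sigma\})\ge K/2\qquad\text{for every }a\in A.
\end{equation}
Since $\int_0^\infty\kappa(u-K)\,du\le K+1$, averaging gives $\rho\in[0,\sigma]$ with
\[
\sum_{v\in A,\ \ell(a,v)>\rho}p(v)\,\kappa(\ell(a,v)-\rho-K)\le\frac{(K+1)t}\sigma\le\frac K{10}.
\]
Among the vertices $x\in A$ with $\ell(a,x)\le\rho$, choose the last in the order of $B$. Apply~\eqref{eq:grow} to $x$ with $u=K$, and consider the terms of the sum.
\begin{itemize}
\item The vertex $x$ contributes at most $1$.
\item Every other $v\in A\cap Y(x)$ is later than $x$, so $\ell(a,v)>\rho$. Since $\ell(x,v)\ge\ell(a,v)-\rho$, these vertices contribute at most $K/10$.
\item If $h(v)>j$, or if $v\in\Omega$ and $\ell(x,v)>\sigma$, then $\kappa(\ell(x,v)-K)\le4^{-K}\kappa(h(v)-j)$. By~\eqref{eq:window}, these vertices contribute at most $1$.
\end{itemize}
So the vertices $v\in\Omega$ with $\ell(x,v)\le\sigma$ have weight at least $K-E-2-K/10\ge K/2$. This proves~\eqref{eq:drain}. As $z\in A$, it also shows that $\Omega\ne\emptyset$.

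Define a digraph on $\Omega$, with loops allowed, by putting an arc from $x$ to $x'$ if some $a\in A$ has $\ell(x,a)\le\sigma$ and $\ell(a,x')\le2\sigma$. Suppose that every $x\in\Omega$ has $\ell(x,a)\le\sigma$ for some $a\in A$. By~\eqref{eq:drain}, every out-neighborhood then has weight more than $p(\Omega)/20$. Corollary~\ref{cor:AB} gives a loop or a directed cycle of length at most $40$. By~\eqref{eq:closed} we get $g\le120\sigma$, which is false.

Hence some $x\in\Omega$ has $\ell(x,a)>\sigma$ for all $a\in A$. Then $\ell(x,v)>\sigma/2$ for all $v\in A^*$. Apply~\eqref{eq:grow} to this $x$ with $u=t-h(x)\ge t-j$. The vertices of $A^*$ contribute at most $t4^{t-\sigma/2}\le1$. By the triangle inequality, every other vertex contributes at most as much as it does to $P(z,t)$. Therefore
\[
t\ge P(z,t)\ge p(A^*)+t-j-E-1,
\]
which is the third inequality.
\end{proof}

The conclusion of Claim~\ref{claim} implies $P(z,j-3K)\le(j-3K)+4K$. By downward induction, the claim applies to every $j\in\{t,t-3K,t-6K,\dots\}$ with $j\ge2K$. For these $j$,
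\[
j-3K-E-1\le p(A_j)\le p(A_j^*)\le j+E+1.
\]
Consider the chain formed by $\emptyset$, these sets $A_j$, and $B$. Consecutive members differ in weight by at most $7K$, and every member $A$ satisfies $p(A^*\setminus A)\le4K$.

We now show that $\theta\le15000K/g$. We may assume that $\theta>44K/g$. Choose a nonempty $U\subseteq B$ such that each $v\in U$ has at least $\theta d(v)$ out-neighbors in $U$. By Lemma~\ref{lem:theta}, $p(U)>4K$. Let $A$ be the largest member of the chain with $p(U\setminus A)>4K$. Then $p(U\setminus A)\le11K$, and there is a vertex $x\in U\setminus A^*$.

The set $U':=\{v\in U:\ell(x,v)\le\sigma/2\}$ avoids $A$, so $p(U')\le11K$ and $\theta(U')\le22K/g<\theta/2$. Thus every $v\in U'$ has out-degree at least $\theta d(v)/2$ in the acyclic digraph $D_{U'}[U]$. Applying Lemma~\ref{lem:key} to this digraph, with center $x$ and radius $\sigma/4$, gives
\[
\frac\theta2\Big(\frac\sigma4-2\Big)\le p(U')+t4^{-\sigma/4}\le12K.
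\]
Hence $\theta\le100K/\sigma=15000K/g$. Finally, $E-2=\theta t\le15000\varepsilon K=0.15E$, so $E\le3$.
\end{proof}

Next we extend this growth to radius $g/2$. For this we use a symmetric cut-off. Let $\varphi(u):=2^{-u-1}$ for $u\ge0$ and $\varphi(u):=1-2^{u-1}$ for $u\le0$, and put
\[
S(z,t):=\sum_vp(v)\,\varphi(\ell(z,v)-t).
\]
We have $\varphi(u)\ge\sum_{i\ge1}2^{-i}\kappa(u+i+2)$ for all $u$. Indeed, for $u\ge0$ the sum is at most $4^{-u-3}$. For $u<0$, the terms with $i\ge-u-1$ have $\kappa(u+i+2)\le1/4$ and total coefficient at least $2^u$, so the sum is at most $1-\frac342^u$. Thus Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:S}
S(z,t)\ge\sum_{i\ge1}2^{-i}(t-i-5)=t-7\qquad\text{for all }t\le\varepsilon g.
\end{equation}
Since $\varphi(u)+\varphi(-u)=1$, inequality~\eqref{eq:closed} gives $\varphi(\ell(y,v)-g/2)+\varphi(\ell(v,y)-g/2)\le1$ for $y\ne v$. So for any function $a\colon V(D)\to[0,1]$ with sum $m$,
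\begin{equation}\label{eq:anti}
\sum_{y,v}a(y)a(v)\,\varphi(\ell(y,v)-g/2)\le\frac{m^2+m}2.
\end{equation}

\begin{lemma}\label{lem:half}
For every vertex $z$, we have $S(z,g/2)\ge g/2-10\varepsilon^{-2}-7$.
\end{lemma}

\begin{proof}
Let $\eta:=20/(\varepsilon^2g)<1$. Choose a vertex $z$ and a real $t\le g/2$ maximizing $F:=(1-\eta)t-S(z,t)$. It suffices to show that $F\le7$. For $t\le\varepsilon g$ this follows from~\eqref{eq:S} and $S\ge0$. Suppose, for a contradiction, that $t>\varepsilon g$.

Put $h(v):=\ell(z,v)$ and $m:=\varepsilon g/2$. By~\eqref{eq:S} and continuity, there is $s\le m+7$ with $S(z,s)=m$. Let $a(v):=p(v)\varphi(h(v)-s)$, so that $a$ has sum $m$. Let $\bar h$ be the mean of $h$ under the probability distribution $a/m$. We bound $\bar h$ in two ways.

Fix $y$ with $a(y)>0$. For any vertex $v$, put
\[
q:=\varphi(\ell(y,v)+h(y)-t),\qquad q':=\varphi(h(v)-t),\qquad\mu:=\varphi(h(v)-s).
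\]
Then $q\le q'$ and $q\le\varphi(\ell(y,v)-g/2)$. Moreover, $\mu(1-q')=\varphi(h(v)-s)\varphi(t-h(v))\le\varphi((t-s)/2)\le1/g$. Hence
\[
q+\mu\big(1-\varphi(\ell(y,v)-g/2)\big)\le q+\mu(1-q)\le q'+\mu(1-q')\le q'+1/g.
\]
Multiply by $p(v)$ and sum over $v$. As $W\le g$, we obtain
\[
S(y,t-h(y))+m-\sum_va(v)\,\varphi(\ell(y,v)-g/2)\le S(z,t)+1.
\]
By the maximality of $F$, we have $S(y,t-h(y))\ge S(z,t)-(1-\eta)h(y)$. Averaging over $y$ with respect to $a/m$ and using~\eqref{eq:anti} now gives
\begin{equation}\label{eq:hbar}
(1-\eta)\bar h\ge(m-3)/2.
\end{equation}

For an upper bound, let $\xi$ be a random variable with $\Pr(\xi\ge u)=\varphi(u)$. Then $\mathbb E\,\xi^+<1$ and $a(v)=p(v)\Pr(h(v)-\xi\le s)$. Using $h(v)\le(h(v)-\xi)^++\xi^+$ and then~\eqref{eq:S}, we get
\begin{align*}
m\bar h&\le W+\int_0^{s^+}\sum_vp(v)\Pr(u<h(v)-\xi\le s)\,du\\
&=W+\int_0^{s^+}(m-S(z,u))\,du\le g+\frac{(m+7)^2}2.
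\end{align*}
Thus $\bar h\le m/2+3/\varepsilon$. Since $\eta m/2=5/\varepsilon$, it follows that $(1-\eta)\bar h\le m/2-2/\varepsilon$. This contradicts~\eqref{eq:hbar}.
\end{proof}

We finish by counting pairs joined by short paths, a step familiar from the work of Chv\'atal and Szemer\'edi~\cite{CS} and Shen~\cite{Shen02}.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By~\eqref{eq:anti} with $a=p$, some vertex $z$ has $S(z,g/2)\le(W+1)/2$. Lemma~\ref{lem:half} then gives $g\le W+20\varepsilon^{-2}+15$.
\end{proof}

\section{Many Non-Stars}\label{sec:many}
We return to the edge-colored graph $G$. From now on, $g$ is the length of a shortest rainbow cycle, $W:=W_r(G)$, $D:=D(G)$, $R:=r$ and $\nu:=|N|$. Let $\beta$ be a sufficiently large absolute constant. In this section and the next we assume that
\begin{equation}\label{eq:assume}
g>W\qquad\text{and}\qquad g\ge\beta\log^2r,
\end{equation}
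and we show that $\nu=0$.

Put $M:=1000\log r$ and $J:=\lfloor g/1000\rfloor$. We have $n\le rW\le rg$, $\log r\le\sqrt{g/\beta}$ and $\log g\le2\sqrt g$. Therefore
\begin{equation}\label{eq:Mlog}
M\log(100n)\le10^4g/\sqrt\beta.
\end{equation}
Both cases use randomly chosen roots, as in~\cite{HLLX}.

\begin{lemma}\label{lem:roots}
Let $D'$ be a subdigraph of $D$. For each non-sink $u$ of $D'$, let $p'(u):=w_r(\deg^+_{D'}(u))$, and make $u$ a \emph{root} independently with probability at least $1-e^{-p'(u)/M}$. For a non-sink $v$, let $\rho(v)$ be the distance in $D'$ from $v$ to the nearest sink of $D'$ or root other than $v$. Then $\rho(v)$ is independent of whether $v$ is a root, and
\[
\Pr(\rho(v)>J)\le\frac1{100n},\qquad1+\mathbb E\min\{\rho(v),J\}\le1.02M.
\]
\end{lemma}

\begin{proof}
The independence is clear. Let $0\le j\le J$ be an integer such that no sink of $D'$ is within distance $j$ of $v$. Let $b$ be the $p'$-weight of the vertices at distances $1,\dots,j$ from $v$. We claim that $b\ge0.99(j-5\log r)$.

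We may assume that $j\ge5\log r$ and $b\le j$. Use the notation of Section~\ref{sec:setup} for $D'$. Let $t:=j-1-\log_4r$ and $U:=\{u:\ell(v,u)\le t\}$. All out-degrees are at most $r$, so $U$ lies within distance $j-1$ of $v$. Hence $U$ contains no sink, and $\theta(U)\le2(j+1)/g\le0.01$. Every vertex reachable from $v$ in $D'_U$ is within distance $j$ of $v$ in $D'$. Lemma~\ref{lem:key} therefore gives $1+b\ge0.99(t-2)$, which implies the claim.

It follows that $\Pr(\rho(v)>j)\le\exp(-0.99(j-5\log r)/M)$ for all integers $0\le j\le J$. Taking $j=J$ and using~\eqref{eq:Mlog} gives the first bound. Summing over $j$ gives $\mathbb E\min\{\rho(v),J\}\le1+5\log r+M/0.99$, and the second bound follows.
\end{proof}

As in~\cite{HH}, we create excess by deleting non-star vertices, using the fact that no color class is destroyed by just one of them.

\begin{lemma}\label{lem:many}
If~\eqref{eq:assume} holds, then $\nu\le W/(20M)$.
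\end{lemma}

\begin{proof}
Suppose that $\nu>W/(20M)$. In each spare class, mark two disjoint edges or a triangle if possible. Otherwise the class is a star, whose center is not in $N$, and we mark any two of its edges. Let $T$ be the set of ends of marked edges, so $|T|\le4\nu$.

Make each $u\notin N$ a root independently with probability $1-e^{-2p(u)/M}$. The expected number of roots is at most $2W/M<40\nu$. For $v\notin N$, let $s(v)\in N$ be a sink nearest to $v$ in $D$, chosen arbitrarily if no sink is reachable. Define $\rho(v)$ using $D':=D-s(v)$. Deleting $s(v)$ creates no new sink, and at most doubles each weight by Lemma~\ref{lem:w}(b). So Lemma~\ref{lem:roots} applies. By that lemma and Markov's inequality, we can fix the roots so that
\begin{itemize}
\item there are at most $200\nu$ roots, and
\item the sum of $\rho(v)$ over the roots and the vertices of $T\setminus N$ is at most $200M\nu$.
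\end{itemize}

Let $v$ be a root or a vertex of $T\setminus N$. Assign to $v$ a path witnessing $\rho(v)$. If this path ends at a sink, also assign to $v$ a shortest path to $s(v)$, which is no longer. Thus $v$ has either a path to a root other than $v$, or two paths to distinct sinks.

Now put each vertex of $N$ into a set $Z$ independently with probability $\delta:=1/500$. Call a vertex \emph{lost} if it is in $Z$, or if it has assigned paths and they all end in $Z$. A vertex outside $N$ is lost with probability at most $\delta^2$. Hence any two distinct vertices are both lost with probability at most $\delta^2$. Call a spare class \emph{lost} if each of its marked edges has a lost end. For each of the three types of marking, this has probability at most $4\delta^2$. By taking expectations, we can choose $Z$ so that
\[
|Z|-\#\{\text{lost roots}\}-\#\{\text{lost classes}\}\ge\delta\nu-204\delta^2\nu>\nu/1000.
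\]

From each spare class that is not lost, take a marked edge with no lost end. For each root and each vertex of $T\setminus N$ that is not lost, take an assigned path that does not end in $Z$. In the union of these paths, keep just one outgoing arc at each vertex that has any. Together with the chosen marked edges, this gives a rainbow graph $H$ that avoids $Z$ and has at most $201M\nu$ edges.

Every vertex of $H$ has an outgoing arc, unless it is in $N\setminus Z$ or is a lost root. Therefore $H$ has excess at least $k:=\lceil\nu/1000\rceil$. If $k=1$, then $g\le201M\nu=O(M)$. If $k\ge2$, then Theorem~\ref{thm:BS} gives $g=O(M\log n)$. Both contradict~\eqref{eq:Mlog} when $\beta$ is large.
\end{proof}

\section{Few Non-Stars}\label{sec:few}
Here we either delete one non-star vertex cheaply, or use it as the end of many paths.

\begin{lemma}\label{lem:few}
If~\eqref{eq:assume} holds, then $N=\emptyset$.
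\end{lemma}

\begin{proof}
Suppose that $s\in N$, and let $I$ be the set of in-neighbors of $s$ in $D$. Since $s$ is a non-star vertex, we can choose from each spare class an edge avoiding $s$. Let $T$ be the set of ends of these $\nu$ edges.

If $p(I)\le W/5$, let $D':=D-s$. Its set of sinks is $N\setminus\{s\}$. Otherwise, obtain $D'$ from $D$ by deleting all arcs with tail in $I$. Its set of sinks is then $N\cup I$. Let $W'$ be the total $p'$-weight of the non-sinks of $D'$. In the first case $W'\le1.2W$ by Lemma~\ref{lem:w}(b), and in the second case $W'\le0.8W$.

Make each non-sink $u$ of $D'$ a root independently with probability $1-e^{-p'(u)/M}\le p'(u)/M$. By Lemma~\ref{lem:roots}, with probability at least $0.99$ every non-sink $v$ has $\rho(v)\le J$. Condition on this event. From each root and each non-sink in $T$, take a path witnessing $\rho$. In the second case, also add the arc to $s$ from each vertex of $I$ that is in $T$ or ends one of these paths. Keep just one outgoing arc at each vertex that has any, and add the $\nu$ chosen spare edges. This gives a rainbow graph $H$. By Lemma~\ref{lem:roots}, some outcome satisfies
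\[
|E(H)|\le\frac{1.02M(W'/M+2\nu)+\nu}{0.99}\le1.04W'+2.1M\nu\le1.04W'+0.11W,
\]
where the last step uses Lemma~\ref{lem:many}.

Every vertex of $H$ outside $N$ has an outgoing arc. In the second case, $H$ therefore has nonnegative excess, and $g\le|E(H)|<W$. In the first case $H$ avoids $s$, so its excess is at least $1$. It then contains two edge-disjoint cycles, or three internally disjoint paths with the same ends. Hence $g\le\frac23|E(H)|<W$. Both cases contradict~\eqref{eq:assume}.
\end{proof}

Lemma~\ref{lem:few} and Theorem~\ref{thm:real} show that $g\le\max\{W+\alpha_0,\beta\log^2r\}$ for every $G$. This is the first part of Theorem~\ref{thm:main}.

\section{Large Color Classes}\label{sec:large}
We no longer assume~\eqref{eq:assume}. The proof below follows the treatment of large $r$ in~\cite{HLLX}, with Theorem~\ref{thm:real} taking the place of Shen's bound.

\begin{lemma}\label{lem:large}
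If $n$ is sufficiently large and all but at most $\sqrt n$ color classes have size at least $n^{0.9}$, then $g\le\max\{W+\alpha_0+1,36\}$.
\end{lemma}

\begin{proof}
Call a class \emph{large} if it has at least $n^{0.9}$ edges. A vertex $v$ is a \emph{hub} of a large class if fewer than $n^{3/4}$ edges of that class avoid $v$. A class has at most one hub. For each vertex $v$ that is a hub, choose one class $c_v$ with hub $v$. Let $N'$ be the set of remaining vertices. Exactly $|N'|$ classes were not chosen.

First suppose that $|N'|\le n^{3/4}$. Form a digraph on $V(G)\setminus N'$ with an arc from $v$ to $u$ whenever $vu\in c_v$. Its directed cycles are rainbow. The out-degree of $v$ is at least $|c_v|-2n^{3/4}\ge\lambda|c_v|$, where $\lambda:=1-2n^{-0.15}$. By Theorem~\ref{thm:real} with $R=\lambda r$ and Lemma~\ref{lem:w}(c),
\[
g\le\frac1\lambda\sum_{v\notin N'}w_r(|c_v|)+\alpha_0\le W+\alpha_0+1,
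\]
since the sum is at most $\min\{W,2n^{0.1}\}$.

Now suppose that $|N'|>n^{3/4}$. For each class with a hub, consider the set of neighbors of the hub in that class. For each large class without a hub and each vertex $v$, consider the set of ends of its edges avoiding $v$. These are at most $n^2$ sets, each of size at least $n^{3/8}$. A random sample of $\lceil3n^{5/8}\ln n\rceil$ vertices meets all of them with positive probability. So some set $X$ of size at most $m:=n^{0.63}$ meets all of them.

Put each vertex of $N'\setminus X$ into a set $Z$ independently with probability $1/4$. Call an edge \emph{usable} if it meets $X$ and avoids $Z$. Every class with a hub has a usable edge. A large class without a hub has an edge inside $X$, or has two edges meeting $X$ whose ends outside $X$ are distinct. So it has no usable edge with probability at most $1/16$. We can therefore choose $Z$ so that $|Z|$ exceeds the number of classes with no usable edge by at least
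\[
\frac{|N'|-|X|}4-\frac{|N'|}{16}-\sqrt n\ge\frac{|N'|}8.
\]
Take one usable edge from every class that has one. This gives a rainbow graph on $V(G)\setminus Z$ of excess at least $|N'|/8$, all of whose edges meet $X$.

Delete the isolated vertices outside $X$, and contract one edge at every other vertex outside $X$. We obtain a multigraph on $X$ with at least $n^{3/4}/8\ge m^{7/6}+m$ edges. It has a cycle of length at most $12$, where loops and pairs of parallel edges count as cycles. Otherwise, in a subgraph of minimum degree at least $m^{1/6}+1$, a ball of radius $6$ would contain more than $m$ vertices. The contracted edges form disjoint stars, so this cycle lifts to a rainbow cycle of length at most $36$.
\end{proof}

Since $g\le n$, bounded values of $n$ are covered by increasing $\alpha$. Lemma~\ref{lem:large} therefore completes the proof of Theorem~\ref{thm:main}.

\end{document}
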